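# A short proof of complementation for Emerson–Lei elevator automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexaj, Havlena, Lengál, Li and Mazzocchi showed that Emerson–Lei elevator automata can be complemented with a single-exponential blow-up. We give a direct proof. The complement labels each reachable state with one clause of the negated acceptance condition, requires labels not to decrease inside components, and checks them with one breakpoint set. The construction has three transition rules, and its correctness proof needs only König's lemma. It meets or improves all their bounds on the size of the complement. For $n$ states and $\ell$ acceptance atoms, it gives $(\ell+1)2^{(\ell+1)n}$ states in place of $3\ell\,2^{(2\ell+3)n}$.

## 1. Definitions and results

An *Emerson–Lei automaton* $\mathcal A$ over a finite alphabet $\Sigma$ has a set $Q$ of $n\ge1$ states, initial states $I\subseteq Q$, and transitions $\delta\subseteq Q\times\Sigma\times Q$. Each transition carries a finite set of colours. The acceptance condition $\alpha$ is a positive Boolean combination of atoms $\mathrm{Inf}(c)$ and $\mathrm{Fin}(c)$, which say that a run sees colour $c$ infinitely or finitely often. A word is in $L(\mathcal A)$ if some infinite run on it from $I$ satisfies $\alpha$.

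When we speak of runs or colours *in* a strongly connected component (SCC) $R$, we use only transitions with both ends in $R$. Following [1], $\mathcal A$ is an *elevator automaton* if each SCC $R$ is of one of the following kinds.

- **Inherently weak:** all runs in $R$ accept, or all runs in $R$ reject.
- **Deterministic:** each state of $R$ has at most one successor in $R$ on each letter.
- **Generalized co-Büchi:** after evaluating the atoms whose colours do not occur in $R$, the condition $\alpha$ simplifies to $\bigvee_{c\in K}\mathrm{Fin}(c)$ for some set $K$.

This class contains the semi-deterministic automata of [1].

### Previous results

Semi-deterministic Büchi automata can be complemented with $4^n$ states [2]. Büchi elevator automata were introduced in [4] with a bound of $O(16^n)$, which was improved to $O(4^n)$ in [3]. For unrestricted Emerson–Lei automata, the bound of [5] is doubly exponential in the number of colours.

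The main theorem of Alexaj et al. [1, §5], with its state count (§5.4) and its extension to elevator automata (§6), handles every acceptance condition. It constructs a complement with at most $3\ell\,2^{(2\ell+3)n}$ states when $\alpha$ has $\ell$ atoms, and with fewer for the usual special conditions.

To my knowledge, theirs is the only previous proof. It uses:

- tree-shaped macrostates with a recursive successor function;
- alternating sampling and checking modes;
- a three-phase mechanism for sharing breakpoints, on which the state count relies;
- a generalization of the modular framework of [3], with separate algorithms for the nondeterministic SCCs.

Two further constructions give its sharper bounds for a single generalized Rabin or Streett pair.

### What is new

We replace all of this by one construction. Write the negated condition in disjunctive normal form (DNF):

$$
\neg\alpha\equiv C_0\vee\dots\vee C_m,\qquad
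C_j=\bigwedge_{c\in F_j}\mathrm{Fin}(c)\wedge\bigwedge_{c\in G_j}\mathrm{Inf}(c),\qquad F_0=\emptyset\ne G_0 .
$$

The requirement on $C_0$ can always be met. Reserve a colour $\bot$ that no transition may carry, and add the *dummy clause* $C_0=\mathrm{Inf}(\bot)$, which is always false. Let $G=\bigcup_jG_j$, and let $m_c$ be the number of indices $j$ with $c\in G_j$.

**Theorem 1.** *For every Emerson–Lei elevator automaton $\mathcal A$, one can construct a Büchi automaton for $\Sigma^\omega\setminus L(\mathcal A)$ whose number of states is at most*
$$
\sum_{c\in G}(m+2+m_c)^n .
$$

Section 2 contains the whole proof. Section 3 recovers the bounds of [1] by substitution, and shows that the dependence on the number of clauses is unavoidable.

The result of [1] is phrased as the correctness and size of one particular automaton. We obtain the same conclusion with a different automaton, and make no claim about their pseudocode or implementation.

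### Credit for the ingredients

Breakpoint sets are due to Miyano and Hayashi [8]. Guessing that a run has become safe comes from [2]. Monotone labels are the idea behind progress measures and ranks [6, 7], and [5] combines ranks with models of the negated condition. Ignoring transitions between SCCs and sharing a breakpoint in round-robin order appear in [3]. In [1], a DNF appears in the correctness argument, and an optional optimization moves runs through an ordered list of Fin atoms.

The simplification here is to use the index of a clause as the entire rank, with a Fin-free clause at the bottom. Then waiting to guess, entering a component and merging with another run need no separate treatment.

## 2. Proof of Theorem 1

Call a transition *watched* if it lies in an SCC that is deterministic, is generalized co-Büchi, or has only accepting runs. Every run eventually stays in one SCC, so **every accepting run eventually takes only watched transitions**.

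In each generalized co-Büchi SCC, erase the colours outside its set $K$. This changes the acceptance of no run. Afterwards, a rejecting run in such an SCC sees *every* colour of that SCC infinitely often.

### The complement $\mathcal C$

Fix a cyclic order on $G$. A *labelling* is a partial function $f:Q\rightharpoonup\{0,\dots,m\}$. The states whose clause demands the colour $c$ form the set
$$
U(f,c)=\{q\in\operatorname{dom}f : c\in G_{f(q)}\}.
$$

The states of $\mathcal C$ are the triples $(f,c,B)$, where $f$ is a labelling, $c\in G$ and $B\subseteq U(f,c)$. The set $B$ holds the runs that are still waiting to see $c$. A state is accepting if $B=\emptyset$. It is initial if $B=\emptyset$ and $\operatorname{dom}f=I$.

There is a transition $(f,c,B)\xrightarrow{a}(f',c',B')$ when the following three rules hold.

1. $\operatorname{dom}f'=\delta(\operatorname{dom}f,a)$.
2. Every watched transition $(q,a,q')$ with $q\in\operatorname{dom}f$ satisfies $f(q)\le f'(q')$ and carries no colour of $F_{f(q)}$.
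3. If $B=\emptyset$, then $c'$ is the colour after $c$, and $B'=U(f',c')$. Otherwise $c'=c$, and $B'$ consists of the states of $U(f',c)$ reached from $B$ by a watched $a$-transition that does not carry $c$.

For a fixed $c$, each $q\in Q$ is either unlabelled, or outside $B$ with one of $m+1$ labels, or inside $B$ with one of $m_c$ labels. This gives the stated number of states. For transition-based acceptance, as in [1], mark the transitions that leave accepting states.

### If $\mathcal C$ accepts $w$, then $\mathcal A$ rejects $w$

Let $(f_i,c_i,B_i)_{i\ge0}$ be an accepting run of $\mathcal C$ on $w$. Suppose that $\rho=q_0q_1\dots$ is an accepting run of $\mathcal A$ on $w$ from $I$.

By rule 1, $f_i(q_i)$ is always defined. Eventually $\rho$ takes only watched transitions. By rule 2, its label then never decreases, so it settles at some $j$, after which $\rho$ sees no colour of $F_j$. Since $\rho$ is accepting, it violates $C_j$. Hence it sees some $c\in G_j$ only finitely often.

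The set $B_i$ is empty infinitely often, and each time the current colour advances. So there is a time $t$ with $B_{t-1}=\emptyset$ and $c_t=c$, after the label has settled and after the last $c$ on $\rho$. By rule 3, $q_t\in B_t$, and inductively $c_i=c$ and $q_i\in B_i$ for all $i\ge t$. Thus $B_i$ is never empty again, a contradiction.

### If $\mathcal A$ rejects $w$, then $\mathcal C$ accepts $w$

Let $w=w_0w_1\dots$, and put $Q_0=I$ and $Q_{i+1}=\delta(Q_i,w_i)$. Let $D$ be the graph whose vertices are the pairs $(q,i)$ with $q\in Q_i$. It has an edge $(q,i)\to(q',i+1)$ for each watched transition $(q,w_i,q')$, carrying the same colours. Every infinite path of $D$ is the tail of a run on $w$ from $I$, and is therefore rejecting.

Call a vertex $v$ *$j$-safe* if no edge reachable from $v$ carries a colour of $F_j$, and every infinite path from $v$ satisfies $C_j$. Successors of a $j$-safe vertex are $j$-safe.

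**Claim.** *Every infinite path $\pi$ of $D$ contains a vertex that is $j$-safe for some $j$.*

*Proof.* The path $\pi$ is rejecting, so it satisfies some $C_j$. It lies in a single SCC $R$, which must be deterministic or generalized co-Büchi.

If $R$ is deterministic, take $v$ on $\pi$ after all occurrences of colours of $F_j$. Only the rest of $\pi$ is reachable from $v$, so $v$ is $j$-safe.

If $R$ is generalized co-Büchi, take any $v$ on $\pi$. Every infinite path from $v$ is rejecting, so, like $\pi$, it sees infinitely often exactly the colours of $R$. Hence all these paths satisfy $C_j$, and no colour of $F_j$ occurs in $R$. Again $v$ is $j$-safe. ∎

For $q\in Q_i$, define
$$
f_i(q)=\text{the largest } j \text{ such that } (q,i) \text{ is } j\text{-safe, or } 0 \text{ if there is none.}
$$
Rule 1 holds by definition. Rule 2 holds because successors inherit safety and $F_0=\emptyset$. Start with $B_0=\emptyset$ and any $c_0$, and let rule 3 determine all later $c_i$ and $B_i$. This is a run of $\mathcal C$ on $w$.

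Suppose it is not accepting. Then from some time $t$ on, $B_i\neq\emptyset$ and $c_i$ is a fixed colour $c$. For $i\ge t$, each state of $B_{i+1}$ is reached from $B_i$ by an edge of $D$ that does not carry $c$. By König's lemma, there is an infinite path $\pi$ through $B_t,B_{t+1},\dots$ that never sees $c$.

By the Claim, some vertex $(q,i)$ of $\pi$ is safe for some index, and hence is $f_i(q)$-safe. So $\pi$ satisfies $C_{f_i(q)}$. But $q\in B_i\subseteq U(f_i,c)$, so this clause contains $\mathrm{Inf}(c)$. This contradiction proves Theorem 1. ∎

## 3. The resulting bounds

### Arbitrary conditions

If $\alpha$ is unsatisfiable, one state suffices. If it is valid, the dummy clause alone gives $3^n$ states. Assume that it is neither, and simplify away any Boolean constants.

Take a DNF of $\neg\alpha$ with $M\ge1$ clauses, in which $g$ colours occur in Inf atoms. After adding the dummy clause, we have $m=M$, $|G|=g+1$ and $m_c\le M$. Theorem 1 therefore gives at most
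$$
(g+1)(2M+2)^n \tag{$*$}
$$
states.

**Corollary 2.** *If $\alpha$ has $\ell\ge1$ atoms and mentions $k$ distinct colours, then the complement needs at most*
$$
(k+1)\,2^{(k+1)n}\;\le\;(\ell+1)\,2^{(\ell+1)n}\;<\;3\ell\,2^{(2\ell+3)n}
$$
*states.*

*Proof.* For each rejecting subset $X$ of the $k$ colours, take the clause saying that exactly the colours of $X$ recur. Then $M\le2^k-1$ and $g\le k\le\ell$. Apply $(*)$. ∎

The first bound does not depend on the length of $\alpha$.

Section 5.4 of [1] also gives three bounds that depend on the shape of the formula. Let $\neg\alpha$ have $x$ Fin atoms and $y$ Inf atoms. Let its Inf atoms lie in $\mu$ maximal conjunction-only subtrees, with at most $d$ in each. All three bounds have the form
$$
3\max(d,1)\,(1+2^{\mu+1}T)^n,
$$
where

- $T=2^{x+y}$ in general;
- $T=(x+1)2^y$ if no conjunction has Fin atoms on both sides;
- $T=x+y+1$ if there is no conjunction.

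Expand $\neg\alpha$ by distributivity. Each clause is a nonempty set of atoms. It has at most one Fin atom in the second case, and exactly one atom in the third. So $M+1\le T$ in all three cases. Also $g+1\le d\mu+1\le\max(d,1)2^\mu$. Hence $(*)$ is at most $\max(d,1)(2^{\mu+1}T)^n$, which gives all three bounds.

### The standard conditions

By duplicating colours, we may assume that different atoms of $\alpha$ use different colours. Below, $k,r\ge1$.

- **Generalized Büchi,** $\bigwedge_{i=1}^k\mathrm{Inf}(c_i)$. Use the dummy and the $k$ clauses $\mathrm{Fin}(c_i)$.
- **Generalized co-Büchi,** $\bigvee_{i=1}^k\mathrm{Fin}(c_i)$. Use the single clause $\bigwedge_i\mathrm{Inf}(c_i)$.
- **Generalized Streett,** $\bigwedge_{j=1}^r\bigl(\mathrm{Inf}(b_j)\vee\bigvee_{i=1}^k\mathrm{Fin}(c_{ji})\bigr)$. Use the dummy and the $r$ negated pairs.
- **Parity (min odd)** with priorities $0,\dots,k-1$. For each even $e<k$, use $\mathrm{Inf}(e)\wedge\bigwedge_{o<e,\ o\text{ odd}}\mathrm{Fin}(o)$. If $k$ is even, also use $\bigwedge_{o\text{ odd}}\mathrm{Fin}(o)$. The clause for $e=0$ is $C_0$.
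- **Generalized Rabin,** $\bigvee_{j=1}^r\bigl(\mathrm{Fin}(b_j)\wedge\bigwedge_{i=1}^k\mathrm{Inf}(c_{ji})\bigr)$. Negate one atom from each pair in all $(k+1)^r$ ways, with $C_0=\bigwedge_j\mathrm{Inf}(b_j)$.

In the first four cases every $m_c$ is $1$. In the last, $|G|=r$ and $m_c=(k+1)^{r-1}$. Theorem 1 gives the following bounds. The non-generalized conditions are the case $k=1$.

| Condition | Bound in [1] | Theorem 1 |
|---|---|---|
| generalized Büchi | $(k+3)^n$ | $(k+3)^n$ |
| generalized co-Büchi | $k\,3^n$ | $k\,3^n$ |
| one generalized Rabin pair | $(k+5)^n$ | $(k+3)^n$ |
| one generalized Streett pair | $(k+1)4^n$ | $(k+1)4^n$ |
| generalized Rabin, $r$ pairs | $3\cdot2^{(3kr+2)n}$ | $r\bigl((k+2)(k+1)^{r-1}+1\bigr)^n$ |
| generalized Streett, $r$ pairs | $6r^n2^{(2kr+2)n}$ | $(kr+1)(r+3)^n$ |
| parity | $3\cdot2^{(3k/2+2)n}$ | $\lceil k/2\rceil(\lfloor k/2\rfloor+3)^n$ |

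To compare the last three rows, use $ab^n\le(ab)^n$. The products $ab$ in the right column are at most $2^{kr+r}$, $r2^{kr+2}$ and $2^{k+1}$, respectively.

For Streett and parity conditions, the base of the exponential is now linear in the number of pairs or priorities, where it was exponential. The two single-pair bounds, proved in [1] for semi-deterministic automata, now hold for all elevator automata.

### The number of clauses cannot be avoided

Passing to a DNF may look wasteful. The following observation, which is not needed above, shows that the cost is inherent when the output is a Büchi automaton and the alphabet may grow.

**Proposition 3.** *Let $F_1,\dots,F_M$ be pairwise incomparable subsets of a finite colour set $\Gamma$, and let $\neg\alpha=\bigvee_j\bigwedge_{c\in F_j}\mathrm{Fin}(c)$. For every $n$, there is an $n$-state elevator automaton with condition $\alpha$ whose Büchi complements all have at least $M^n$ states.*

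*Proof.* Let $Q=I=\{1,\dots,n\}$ and $\Sigma=\{1,\dots,M\}^n$. On the letter $a$, state $q$ has only a self-loop, with colours $\Gamma\setminus F_{a_q}$. Every word $a^\omega$ is rejected.

Every word containing two distinct letters $a,b$ infinitely often is accepted. Indeed, choose $q$ with $a_q\ne b_q$. The colours seen finitely often at $q$ lie in $F_{a_q}\cap F_{b_q}$, which contains no $F_j$.

A Büchi complement accepts $a^\omega$, so it has a reachable state $s_a$ on an accepting cycle that reads only $a$. If $s_a=s_b$ with $a\neq b$, then by alternating the two cycles it accepts a word containing both letters infinitely often, which is impossible. So the $M^n$ states $s_a$ are distinct. ∎

For these conditions, Theorem 1 gives $(M+3)^n$ states. Taking $\neg\alpha=\bigwedge_{i=1}^{r}(\mathrm{Fin}(c_i)\vee\mathrm{Fin}(d_i))$ gives $\ell=2r$ and $M=2^{\ell/2}$. Together with Corollary 2, this shows that the worst-case size of a Büchi complement is $2^{\Theta(\ell n)}$.
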